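\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ca{{\mathcal A}}
\def\cj{{\mathcal J}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\ce{{\mathcal E}}
\def\cc{{\mathcal C}}
\def\bb{{\mathbb B}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\br{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal sums of two dimensional spectral triples]
{Optimal summability for sums of two dimensional spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a countable sum of two-point spectral triples can
recover both the metric and the upper Minkowski dimension $\alpha$ of a
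compact metric space. If the metric is wanted within a factor $1+\delta$,
the best general bound for the spectral dimension is $\gamma_k\alpha$. Here
$k=\lceil\delta/2\rceil$, and $\gamma_k$ is the growth exponent of the
maximal number of edges in a graph of girth greater than $2k$. Thus the
bound $2\alpha$ of Christensen and Ivan is optimal precisely for
$\delta\le2$, and on some continua no such sum has dimension $\alpha$ and a
metric Lipschitz equivalent to the given one. A refinement in terms of local
growth is also sharp, and gives dimension $\alpha$ for doubling spaces. We
characterize the spaces whose metric can be recovered exactly, and for
Ahlfors regular spaces we recover the Hausdorff measure as well.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The C*-algebra of continuous functions on a compact metric space determines
the topology of the space, but it knows nothing about distances or fractal
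dimensions. In Connes' non commutative geometry \cite{Co1,Co2} this
information is carried by one additional operator.

\begin{Dfn}
A spectral triple $(\ca,H,D)$ consists of a unital C*-algebra $\ca$, a unital
representation $\pi$ of $\ca$ on a Hilbert space $H$, and a self-adjoint
operator $D$ with compact resolvent, such that $[D,\pi(a)]$ is bounded for a
dense set of $a\in\ca$. Its spectral dimension is
\[
\dim D:=\inf\{s>0\mid \tr\big((I+D^2)^{-s/2}\big)<\infty\}.
\]
\end{Dfn}

\noindent
The same operator measures distances between states, and so between points
when the algebra is commutative.

\begin{Dfn}
The metric induced by $(\ca,H,D)$ on the states of $\ca$ is
\[
d_D(\phi,\phi'):=\sup\{|\phi(a)-\phi'(a)|\mid \|[D,\pi(a)]\|\le1\}.
\]
\end{Dfn}

\noindent
For a compact metric space $(X,d)$ one would like $d_D$ to be $d$, and
$\dim D$ to be the upper Minkowski dimension $\alpha$ of $X$. Christensen and
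Ivan \cite{CI} gave two general constructions by sums of two-dimensional
modules. The first recovers $d$, but large diagonal entries in $D$ make its
spectral dimension $0$. The second is their Theorem 3.2. It is a sum of
Connes' two-point triples, it depends on a number $\delta>0$, and it
satisfies
\[
d\le d_D\le(1+\delta)d,\qquad \dim D\le2\alpha .
\]
They proved $\dim D\ge\alpha$ for this triple when $X$ is connected, and they
asked for discrete triples which reflect $\alpha$ more accurately.

\medskip\noindent
For special classes of fractals much is known. Guido and Isola
\cite{GI1,GI2} use two-point triples, and triples built on curves are used in
\cite{CIL,LS}. Pearson and Bellissard \cite{PB} treat ultrametric Cantor
sets, and Palmer \cite{Pa} encodes the Hausdorff dimension and measure of
general compact spaces. In these last two works the metric comes from a whole
family of representations. Buyalo \cite{Bu} studies sums of two-point triples
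over sufficiently dense families of pairs, and compares their metrics and
dimensions with the classical ones. Kellendonk and Savinien \cite{KS} relate
Lipschitz equivalence of the metrics to aperiodic order. The survey
\cite[Section 2.2]{JKS} discusses almost exact recovery of the metric and
recovery of the dimension as two properties which need not hold together.

\medskip\noindent
Here we find the exact trade-off between the two properties. It involves a
local growth exponent $\beta\in[0,\alpha]$ of the space, which is $0$ for
doubling spaces, and the exponent $\gamma_k\in(1,1+1/k]$ of the maximal
number of edges in a graph of girth greater than $2k$. Theorem \ref{upper}
gives, for every $\delta>0$ and without any connectedness assumption, a sum
of two-point triples with $d\le d_D\le(1+\delta)d$ and
\begin{equation}\label{main}
\alpha\ \le\ \dim D\ \le\ \alpha+(\gamma_k-1)\beta,
\qquad k=\lceil\delta/2\rceil .
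\end{equation}
Theorem \ref{lower} shows that the upper bound is best possible for every
$\alpha>0$, every $\beta\in[0,\alpha]$ and every $\delta>0$, even among all
sums of even two-dimensional modules. In particular the optimal replacement
for the factor $2$ of \cite{CI} is $\gamma_k$, whose known values are these:
\[
\begin{array}{c|cccc}
\delta&(0,2]&(2,4]&(4,6]&(8,10]\\ \hline
\text{optimal factor}&2&3/2&4/3&6/5
\end{array}
\]
The theorems are unconditional, but we do not evaluate the remaining
$\gamma_k$, which is Erd\H os' girth problem. Since $\gamma_k>1$, no bounded
distortion allows the factor $1$ in general. Any unbounded distortion does
allow it, however slowly it grows at small scales.

\smallskip\noindent
The case $\delta=0$ is settled by Theorem \ref{exact}. It depends only on the
pairs of points which have no point between them. For Ahlfors regular spaces
Theorem \ref{measure} gives one triple which recovers the dimension, the
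Hausdorff measure and, within a factor $1+\delta$, the metric. We end with
an example in which the metric is exact and Weyl's formula holds.

\medskip\noindent
Several of our tools come from the theory of spanners of finite metric
spaces. Greedy pruning to large girth is due to Alth\"ofer et al.\
\cite{ADDJS}, growing balls until they stop expanding goes back to Awerbuch
\cite{Aw}, and the counting of subgraphs of a graph of large girth is used by
Matou\v sek \cite{Ma} and by Thorup and Zwick \cite{TZ}. Nested nets give
spanners of linear size in Euclidean and doubling spaces \cite{GGN,HM}. In
view of this and of \cite{Bu}, we claim little novelty for the doubling case
of \eqref{main} by itself. Spanning trees were related to $\alpha$ by Kozma,
Lotker and Stupp \cite{KLS}, and pairs with no point between them appear in
the work of Aliaga and Guirao \cite{AG} on Lipschitz-free spaces.

One difference from the finite theory should be noted. A finite space with
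$n$ points has a spanner with distortion $2k-1$ and $O(n^{1+1/k})$ edges. For
compact spaces the distortion has to be strictly greater than $2k-1$ before
the exponent $\gamma_k$ becomes available.

\section{Notation and definitions}

\noindent
Throughout, $(X,d)$ is an infinite compact metric space and $\bb(x,r)$ is a
closed ball. A pair is a two-element subset $e=\{x,y\}$ of $X$, and its
length is $d(e)=d(x,y)$. The number of eigenvalues of $D$ in
$[-\Lambda,\Lambda]$, with multiplicity, is $N(\Lambda)$, so that
$\dim D=\limsup_{\Lambda\to\infty}\log N(\Lambda)/\log\Lambda$. We write
$u\asymp v$ when $u/v$ stays between two positive constants, and $t_+$ for
$\max\{t,0\}$.

\begin{Dfn}
For $x,y\in X$ and $0<w\le\infty$, the module with points $x,y$ and weight
$w$ is $\bc^2$ with
\[
\pi(f)=\begin{pmatrix}f(x)&0\\0&f(y)\end{pmatrix},\qquad
D=\frac1w\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
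An even sum is a countable direct sum of such modules, repetitions allowed.
If $x\ne y$ and $w=d(x,y)$, the module is the two-point triple of $\{x,y\}$.
For a countable set $\cj$ of pairs, $ST(\cj)$ is the sum of their two-point
triples, $D_\cj$ is its operator and $d_\cj$ its induced metric.
\end{Dfn}

\noindent
Up to unitary equivalence these modules are all the two-dimensional ones with
a grading which commutes with $\pi$ and anticommutes with $D$. For an even
sum we have
\[
\|[D,\pi(f)]\|=\sup\frac{|f(x)-f(y)|}{w},\qquad
N(\Lambda)=2\,\#\{\text{summands with }w\ge1/\Lambda\},
\]
the supremum being over the summands. Since $d_D(x,y)\le w$ for each summand,
\begin{equation}\label{weights}
d_D\ge d\ \text{ implies }\ w\ge d(x,y)\ \text{ for every summand.}
\end{equation}

Call a continuous function $f$ \emph{$\cj$-short} if $|f(x)-f(y)|\le d(x,y)$
for all $\{x,y\}\in\cj$. Every $1$-Lipschitz function is $\cj$-short. Hence
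$d_\cj\ge d$, and $ST(\cj)$ is a spectral triple exactly when, for each
$r>0$, only finitely many pairs in $\cj$ have length at least $r$. In that
case $\dim D_\cj=\inf\{s>0\mid\sum_{e\in\cj}d(e)^s<\infty\}$. The inequality
$d_\cj\le td$ on $X$ says that all $\cj$-short functions are $t$-Lipschitz.
It persists when pairs are added to $\cj$. It also implies that on the state
space $d_\cj$ lies between the Kantorovich metric and $t$ times that metric,
and so gives the w*-topology.

\begin{Dfn}
Let $N_r$ be the least number of closed balls of radius $r$ which cover $X$.
For $C\ge1$ let $M(C,r)$ be the largest size of a subset of $X$ whose mutual
distances lie in $(r,Cr]$. The upper Minkowski dimension and the local growth
exponent of $X$ are
\[
\alpha(X):=\limsup_{r\to0}\frac{\log N_r}{\log(1/r)},\qquad
\beta(X):=\sup_{C\ge1}\ \limsup_{r\to0}\frac{\log M(C,r)}{\log(1/r)} .
\]
\end{Dfn}

\noindent
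As $M(C,r)\le N_{r/2}$, we have $0\le\beta\le\alpha$. The space is
\emph{doubling} if every ball is covered by a bounded number of balls of half
the radius, as is the case for subsets of $\br^n$. Then $N_{r/2}\asymp N_r$,
$\alpha<\infty$, and $M(C,\cdot)$ is bounded for each $C$, so $\beta=0$.

\begin{Dfn}
For $k\ge1$ let $\ex_k(n)$ be the largest number of edges in a graph with $n$
vertices and no cycle with at most $2k$ edges, and put
\[
\gamma_k:=\limsup_{n\to\infty}\frac{\log\ex_k(n)}{\log n}.
\]
\end{Dfn}

\noindent
The Moore bound gives $\ex_k(n)\le n^{1+1/k}+n$, so $\gamma_k\le1+1/k$.
Equality holds for $k=1,2,3,5$, and Erd\H os' girth conjecture predicts it
for all $k$; see \cite{FS}. For $k\ge2$ one has $\gamma_k\ge1+2/(3k-2)$ by
\cite{LUW}. A stronger recent construction is reported in \cite{KR}, but we
shall not need it.

\medskip\noindent
Finally we fix a tree in $X$. Put $\rho_n=2^{-n}\diam X$. Let $T_0$ consist
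of one point, and let $T_n\supseteq T_{n-1}$ be maximal among the sets with
mutual distances greater than $\rho_n$. Each point of $X$ is within $\rho_n$
of $T_n$, and
\[
N_{\rho_n}\le|T_n|\le N_{\rho_n/2}.
\]
A point $x\in T_n\setminus T_{n-1}$ is said to have \emph{level} $n$, and the
point of $T_0$ has level $0$. For $x$ of level $n\ge1$ choose a parent
$p(x)\in T_{n-1}$ with $d(x,p(x))\le\rho_{n-1}$, and note that
$d(x,p(x))>\rho_n$. Let $\cp$ be the set of all pairs $\{x,p(x)\}$. If
$\rho_{n+1}<r\le\rho_n$, the number of pairs in $\cp$ of length at least $r$
lies between $|T_n|-1$ and $|T_{n+1}|$. Therefore
\begin{equation}\label{tree}
N_{2r}-1\le\#\{e\in\cp\mid d(e)\ge r\}\le N_{r/4}\qquad(0<r\le\diam X),
\end{equation}
and $\dim D_\cp=\alpha$.

\section{Optimal sums of two-dimensional triples}

\noindent
We begin with exact recovery of the metric. We then allow a factor
$1+\delta$, prove \eqref{main}, and show that it is sharp. Measures are
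considered last.

Call a pair $\{x,y\}$ a \emph{gap} if $d(x,z)+d(z,y)>d(x,y)$ for all
$z\notin\{x,y\}$. A geodesic space has no gaps, while on a circle with the
chordal metric every pair is a gap. Part (a) below is only an observation.
It shows that the question of \cite{CI} has an easy answer when $D$ may have
diagonal entries, and it explains why we concentrate on even sums.

\begin{Thm}\label{exact}
Let $X$ be an infinite compact metric space and $\alpha=\alpha(X)$.
\begin{itemize}
\item[(a)] Some countable sum of two-dimensional modules is a spectral triple
of dimension $\alpha$ which induces $d$.
\item[(b)] There is an even sum which is a spectral triple and induces $d$ if
and only if, for every $r>0$, only finitely many gaps have length at least
$r$.
\item[(c)] Suppose this condition holds, and let
$g=\inf\{s>0\mid\sum_{e\text{ a gap}}d(e)^s<\infty\}$. Every even sum as in
{\rm(b)} has dimension at least $g$, and there is a set $\cj$ with
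$d_\cj=d$ and $\dim D_\cj=\max\{\alpha,g\}$.
\end{itemize}
Thus, for finite $\alpha$, an even sum can recover both $d$ and $\alpha$
exactly if and only if $\sum_{e\text{ a gap}}d(e)^s<\infty$ for all
$s>\alpha$.
\end{Thm}

\begin{proof}
By \cite[Theorem 3.1]{CI} there is a sum of two-dimensional modules which is
a spectral triple of dimension $0$ and induces $d$. The commutator norms on
its summands are difference quotients $|f(x)-f(y)|/d(x,y)$. Its direct sum
with $ST(\cp)$ therefore still induces $d$, and it has dimension $\alpha$ by
\eqref{tree}. This proves (a).

\medskip\noindent
\emph{Every gap is needed.} Consider an even sum which is a spectral triple
with $d_D=d$, and let $\{x,y\}$ be a gap of length $\ell$. We show that its
two-point triple is one of the summands. This gives the necessity in (b) and
the lower bound in (c).

Consider finite chains in $X$ made of two kinds of steps. A step of length
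less than $\ell/3$ is allowed, and its cost is its length. A step between the
two points of a summand is allowed, and its cost is the weight. Let $f(z)$ be
the infimum of the costs of chains from $x$ to $z$, truncated at $2\ell$. The
first kind of step makes $f$ continuous, and the second gives
$\|[D,\pi(f)]\|\le1$. Hence $f(y)=f(y)-f(x)\le\ell$, and for each $i$ there
is a chain from $x$ to $y$ of cost at most $\ell+1/i$.

By \eqref{weights} each step costs at least its length. So every point $z$ of
the $i$th chain satisfies $d(x,z)+d(z,y)\le\ell+1/i$. Since $X$ is compact
and $\{x,y\}$ is a gap, the chain stays within $\eps_i$ of $\{x,y\}$, where
$\eps_i\to0$. One of its steps therefore goes from $\bb(x,\eps_i)$ to
$\bb(y,\eps_i)$. For large $i$ this step is longer than $\ell/3$, so it comes
from a summand with $\ell/3<w\le\ell+1/i$. Only finitely many summands have
$w>\ell/3$, so the same one occurs for infinitely many $i$. Its points are
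$x$ and $y$, and its weight is $\ell$.

\medskip\noindent
\emph{Little more is needed.} Enumerate the pairs of a countable dense subset
of $X$ as $\{s_i,t_i\}$, $i\ge1$, and fix $i$. By Zorn's lemma there is a
maximal set $Z\subseteq X$ which contains $s_i,t_i$ and which is mapped
isometrically into $[0,d(s_i,t_i)]$ by $d(s_i,\cdot)$. It is closed by
maximality, and we identify it with its image.

Two consecutive points $b<a$ of $Z$ form a gap. Indeed, suppose that
$z\ne a,b$ and $d(b,z)+d(z,a)=d(b,a)$. For $p\le b$ and $q\ge a$ in $Z$,
\[
d(p,q)\le d(p,z)+d(z,q)\le d(p,b)+d(b,z)+d(z,a)+d(a,q)=d(p,q).
\]
So equality holds throughout, and $z$ could be added to $Z$.

Let $I_1,\dots,I_m$ be those intervals $[j2^{-i},(j+1)2^{-i}]$, $j\ge0$,
which meet $Z$, in increasing order. Let $a_l$ and $b_l$ be the first and the
last point of $Z\cap I_l$. Then
\[
s_i=a_1\le b_1\le a_2\le\dots\le b_m=t_i ,
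\]
and $b_l,a_{l+1}$ either coincide or form a gap. Let $\cs_i$ consist of the
$\{a_l,b_l\}$ with $a_l\ne b_l$. These pairs have length at most $2^{-i}$.
Two points from different intervals whose indices $j$ agree modulo $4$ cannot
lie in one ball of radius $2^{-i}$. Hence
\begin{equation}\label{Si}
|\cs_i|\le\min\{4N_{2^{-i}},\ 2^i\diam X+1\}.
\end{equation}

Assume the condition in (b), and let $\cj$ be the union of $\cp$, the sets
$\cs_i$ and the set of gaps. Then $ST(\cj)$ is a spectral triple. Adding up
along the chain above, we see that a $\cj$-short function satisfies
$|f(s_i)-f(t_i)|\le d(s_i,t_i)$ for all $i$. By continuity it is
$1$-Lipschitz, so $d_\cj=d$. For $s>\alpha$ the series
$\sum_i|\cs_i|2^{-is}$ converges by \eqref{Si}. Together with \eqref{tree}
this gives $\dim D_\cj=\max\{\alpha,g\}$.
\end{proof}

\begin{Thm}\label{upper}
Let $X$ be an infinite compact metric space with $\alpha=\alpha(X)<\infty$
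and $\beta=\beta(X)$. Let $\delta>0$ and $k=\lceil\delta/2\rceil$.
\begin{itemize}
\item[(a)] There is a set $\cj$ such that $ST(\cj)$ is a spectral triple,
$d\le d_\cj\le(1+\delta)d$ and
\[
\alpha\le\dim D_\cj\le\alpha+(\gamma_k-1)\beta\le\alpha+\beta/k .
\]
\item[(b)] If $X$ is doubling, this triple satisfies
$N(\Lambda)\asymp N_{1/\Lambda}$ as $\Lambda\to\infty$.
\item[(c)] Let $\psi:(0,\infty)\to[1+\delta,\infty)$ be continuous and non
increasing, with $\psi(r)\to\infty$ as $r\to0$. There is a spectral triple
$ST(\cj)$ with $\dim D_\cj=\alpha$ and
$d(s,t)\le d_\cj(s,t)\le\psi(d(s,t))\,d(s,t)$ for all $s\ne t$.
\end{itemize}
\end{Thm}

\begin{proof}
As $\delta>2k-2$, we can fix $K\ge1$ with
\[
2k-1+8k/K\le1+\delta .
\]
Put $C_0=2K+4$. For $n\ge1$ go through the pairs in $T_n$ of length at most
$C_0\rho_n$, in order of non decreasing length. Keep a pair unless it closes
a cycle of at most $2k$ edges with pairs already kept. Let $\ce_n$ be the set
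of pairs kept. The graph $(T_n,\ce_n)$ has no cycle with at most $2k$ edges.
The points of a discarded pair $e$ are joined in this graph by a path of at
most $2k-1$ edges, none of which is longer than $e$. We put
\[
\cj:=\cp\cup\bigcup_{n\ge1}\ce_n .
\]
Then $ST(\cj)$ is a spectral triple, and $\dim D_\cj\ge\alpha$ by
\eqref{tree}.

\medskip\noindent
\emph{The metric.} Let $f$ be $\cj$-short and let $s\ne t$ belong to the
dense set $\bigcup_mT_m$. Choose $n\ge1$ with
$K\rho_n<d(s,t)\le2K\rho_n$. Starting at $s$, pass from point to parent until
a point $a\in T_n$ is reached. The total length of these steps is at most
$\sum_{m>n}\rho_{m-1}=2\rho_n$, which bounds both $d(s,a)$ and
$|f(s)-f(a)|$. Obtain $b$ from $t$ in the same way. Then
$d(a,b)\le d(s,t)+4\rho_n\le C_0\rho_n$, so $|f(a)-f(b)|\le(2k-1)d(a,b)$ by
the construction of $\ce_n$. It follows that
\begin{equation}\label{stretch}
\begin{split}
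|f(s)-f(t)|&\le4\rho_n+(2k-1)\big(d(s,t)+4\rho_n\big)\\
&\le(2k-1+8k/K)\,d(s,t).
\end{split}
\end{equation}
By continuity $f$ is $(1+\delta)$-Lipschitz on $X$.

\medskip\noindent
\emph{The dimension.} Fix $\gamma>\gamma_k$ and an integer $R\ge1$. Choose
$c$ with $\ex_k(q)\le cq^\gamma$ for all $q\ge1$. We claim that
\begin{equation}\label{edges}
|\ce_n|\le2c\,|T_n|\,m^{\gamma-1+1/R},\qquad\text{where }m=M(2RC_0,\rho_n).
\end{equation}
Put $\Delta=|\ce_n|/|T_n|$ and assume $\Delta>0$. Delete vertices of degree
less than $\Delta$, one at a time, for as long as possible. Fewer than
$\Delta|T_n|$ edges are lost, so a non-empty graph with all degrees at least
$\Delta$ remains. Fix a vertex of this graph, and let $U_j$ be the set of
vertices which can be reached from it in at most $j$ steps.

The mutual distances in $U_R$ lie in $(\rho_n,2RC_0\rho_n]$, so $|U_R|\le m$.
Since $|U_0|=1$, there is $j<R$ with $|U_{j+1}|\le m^{1/R}|U_j|$. Every edge
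which meets $U_j$ lies inside $U_{j+1}$, so
\[
\tfrac12\Delta|U_j|\le\ex_k(|U_{j+1}|)\le c\,m^{\gamma-1}|U_{j+1}|
\le c\,m^{\gamma-1+1/R}|U_j| .
\]
This proves \eqref{edges}, and \eqref{edges} gives
\[
\limsup_{n\to\infty}\frac{\log|\ce_n|}{\log(1/\rho_n)}
\le\alpha+(\gamma-1+1/R)\beta .
\]
Let $R\to\infty$ and $\gamma\downarrow\gamma_k$. We find that
$\sum_n|\ce_n|(C_0\rho_n)^s$ converges for $s>\alpha+(\gamma_k-1)\beta$.
Together with \eqref{tree} this proves (a).

\medskip\noindent
\emph{Doubling spaces.} Define the level of a pair in $\cj$ to be the larger
of the levels of its points, and put $M=\sup_rM(2C_0,r)<\infty$. A pair of
level $m$ lies in $\cp$ or in some $\ce_n$ with $n\ge m$. Consequently
\begin{equation}\label{valence}
\begin{gathered}
\text{a pair of level $m$ has its length in }(\rho_m,C_0\rho_m],\\
\text{and a point of level $m$ lies in at most $M$ pairs of level $m$.}
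\end{gathered}
\end{equation}
For small $r$ let $m$ be the largest integer with $C_0\rho_m\ge r$. At most
$M|T_m|\le MN_{r/(2C_0)}$ pairs have length at least $r$. By \eqref{tree} at
least $N_{2r}-1$ pairs do. Both bounds are comparable to $N_r$, which proves
(b).

\medskip\noindent
\emph{Unbounded distortion.} For (c) take $K=\max\{1,8/\delta\}$. Construct
$\ce_n$ with $k$ replaced by the largest integer $k_n\in[1,n]$ such that
$2k_n-1+8k_n/K\le\psi(2K\rho_n)$. Then $k_n\to\infty$. The factor in
\eqref{stretch} is at most $\psi(2K\rho_n)\le\psi(d(s,t))$, and the
resulting estimate extends to $X$ by continuity. The Moore bound gives
$|\ce_n|\le2|T_n|^{1+1/k_n}$, so $\dim D_\cj=\alpha$.
\end{proof}

\noindent
Since $1+\delta\le2k+1$ for $k=\lceil\delta/2\rceil$, the next theorem shows
that the bound $\alpha+(\gamma_k-1)\beta$ can never be lowered. One space
serves for all $\delta$.

\begin{Thm}\label{lower}
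Let $0<\alpha<\infty$ and $0\le\beta\le\alpha$. There is a compact metric
space $(X,d)$, path connected if $\alpha\ge1$, with the following properties.
\begin{itemize}
\item[(a)] $N_r\asymp r^{-\alpha}$ as $r\to0$, the Hausdorff dimension of $X$
is $\alpha$, and $\beta(X)=\beta$.
\item[(b)] For every $k\ge1$, every even sum which is a spectral triple and
satisfies $d\le d_D\le(2k+1)d$ on $X$ has
\[
\dim D\ge\alpha+(\gamma_k-1)\beta .
\]
\end{itemize}
\end{Thm}

\begin{proof}
We first find graphs whose metrics cannot be described by few pairs. We turn
these into compact blocks, and attach small copies of the blocks to a fixed
space.

\medskip\noindent
\emph{The graphs.} Let $\Gamma$ be a graph on a set $V$ of $n\ge2$ vertices.
Let $d_\Gamma$ be its path metric, which may take the value $\infty$. Give
each edge $uv$ of a second graph $F$ on $V$ the length $d_\Gamma(u,v)$, and
let $d_F$ be the resulting path metric. Say that $F$ \emph{$k$-supports}
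$\Gamma$ if $d_F(u,v)\le2k$ for all edges $uv$ of $\Gamma$. We claim that for
some $\Gamma$
\begin{equation}\label{rigid}
\text{every $F$ which $k$-supports $\Gamma$ has at least }
\frac{\ex_k(n)}{2\log_2(kn^2)}\text{ edges.}
\end{equation}

Every graph has a bipartite subgraph with at least half of its edges. So
there is a graph $G$ on $V$ with $q\ge\ex_k(n)/2$ edges and no cycle with at
most $2k+1$ edges. For each of its $2^q$ subgraphs $\Gamma$ on $V$, choose a
$k$-supporting $F$ with as few edges as possible. Its edge lengths then lie
in $\{1,\dots,2k\}$. The graph $F$ with its edge lengths determines $\Gamma$,
because an edge $uv$ of $G$ which is not in $\Gamma$ has
$d_F(u,v)\ge d_\Gamma(u,v)\ge2k+1$. If $p$ is the largest number of edges in
any of the chosen $F$, it follows that
\[
2^q\le\Big(1+2k\binom n2\Big)^p\le(kn^2)^p .
\]
This proves \eqref{rigid}.

\medskip\noindent
\emph{The blocks.} If $\alpha\ge1$, let $B=[0,1]$ with
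$d_B(a,b)=|a-b|^{1/\alpha}$. If $\alpha<1$, let $B=\{0,1\}^\bn$ with
$d_B(a,b)=2^{-i/\alpha}$, where $i$ is the length of the longest common
initial segment. In both cases $B$ is compact, has no isolated points, and
has diameter $1$ and Hausdorff dimension $\alpha$. Direct counting gives:
\begin{itemize}
\item[(B1)] For $C\ge1$ and $r>0$, a subset of $B$ with mutual distances in
$(r,Cr]$ has at most $2C^\alpha$ points.
\item[(B2)] For $0<r\le1$, some subset of $B$ with mutual distances at least
$r$ has at least $r^{-\alpha}$ points.
\end{itemize}
Fix a point $o\in B$ which has distance $1$ from some other point.

Given $\Gamma$ and $k$, put $L=2k+3$, $|ab|=L\,d_B(a,b)$ and $h(a)=|oa|$.
Give $V\times B$ the metric $d_\Gamma(u,v)+|ab|$, and collapse $V\times\{o\}$
to one point, the \emph{apex}. The result is a compact space $Y(\Gamma,k)$
with metric
\begin{equation}\label{block}
d\big((u,a),(v,b)\big)=\min\{d_\Gamma(u,v)+|ab|,\ h(a)+h(b)\}.
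\end{equation}
It is the union of $n$ \emph{legs} $\{v\}\times B$. Each leg is a copy of $B$
dilated by $L$, and $h(a)\le L$ is the distance from $(v,a)$ to the apex.

\medskip\noindent
\emph{The space.} Let $(k_j)_{j\ge1}$ be a sequence in which every positive
integer occurs infinitely often. Put $L_j=2k_j+3$ and
$\beta_j=\max\{\beta,\alpha/j\}$. By \eqref{rigid} and the definition of
$\gamma_k$, we can choose $n_j\ge(2^jL_j)^j$ and a graph $\Gamma_j$ with
$n_j$ vertices such that every graph which $k_j$-supports $\Gamma_j$ has at
least $n_j^{\gamma_{k_j}-1/j}$ edges. Put
\[
R_j=(2^jn_j)^{-1/\beta_j},\qquad r_j=R_j/L_j,\qquad
m_j=\lfloor R_j^{\beta_j-\alpha}\rfloor .
\]
Then $R_j\to0$, $1\le m_j\le R_j^{-\alpha}$ and
$m_jn_jR_j^\alpha\le2^{-j}$. The lower bound on $n_j$ also gives
\begin{equation}\label{limits}
\frac{\log n_j}{\log(1/r_j)}\to\beta,\qquad
\frac{\log m_j}{\log(1/r_j)}\to\alpha-\beta .
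\end{equation}

By (B2) we can choose $m_j$ points of $B$ with mutual distances at least
$R_j$. At each of them attach, by its apex, a copy of $Y(\Gamma_j,k_j)$ with
the metric multiplied by $r_j$. These copies are the blocks of generation
$j$. Let $X$ be the union of $B$ and all the blocks, where the distance from
a point of a block to a point outside it is measured through the apex. A
block of generation $j$ lies within $R_j$ of its apex, so $X$ is compact. It
is path connected when $B$ is.

\medskip\noindent
\emph{The size of $X$.} Let $0<r\le1$, and let $S\subseteq X$ have mutual
distances greater than $r$. Let $S_0$ consist of the points of $S$ which lie
in $B$ or in a block with $R_j\le r/4$. Moving those in blocks to their
apexes, we get $|S_0|$ points of $B$ with mutual distances greater than
$r/2$, and no distance is increased. Apply (B1) to these points and to each
leg of the other blocks. This gives
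\[
|S|\le2(2/r)^\alpha+\sum_jm_jn_j\cdot2(4R_j/r)^\alpha\le4(4/r)^\alpha .
\]
Since $B\subseteq X$, we conclude that $N_r\asymp r^{-\alpha}$ and that the
Hausdorff dimension is $\alpha$.

Suppose in addition that $\diam S\le Cr$. Then $|S_0|\le2(2C)^\alpha$. If
$R_j>r/4$, the apexes of the blocks of generation $j$ which meet $S$ have
mutual distances in $(r/4,Cr]$, so there are at most $2(4C)^\alpha$ such
blocks. Each leg contains at most $2C^\alpha$ points of $S$. Hence
\[
M(C,r)\le2(2C)^\alpha+4(4C^2)^\alpha\sum_{R_j>r/4}2^{-j}R_j^{-\beta_j}.
\]
As $\beta_j\to\beta$, this is $O(r^{-\beta-\eps})$ for every $\eps>0$. So
$\beta(X)\le\beta$. The opposite inequality will follow from (b) with $k=1$
and Theorem \ref{upper} with $\delta=1$, which together give
$\alpha+\beta\le\alpha+\beta(X)$.

\medskip\noindent
\emph{The lower bound.} Take an even sum as in (b). Let $Y$ be a block of a
generation $j$ with $k_j=k$, and write $\Gamma=\Gamma_j$. For the moment use
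$r_j$ as the unit of length, so that the metric on $Y$ is \eqref{block}.

Let $\cc$ be the family of summands whose points lie on two different legs of
$Y$, are not the apex, and have distance at least $1$. By \eqref{weights}
their weights are at least $1$, so $\cc$ is finite. Let $F$ be the graph on
$V$ in which two vertices are adjacent if a member of $\cc$ joins their legs.
We claim that $F$ $k$-supports $\Gamma$.

If it does not, some edge $uv$ of $\Gamma$ has $d_F(u,v)\ge2k+1$. The set
$\{a\in B\mid h(a)>2k+2\}$ is open and non-empty, hence infinite. Since $\cc$
is finite, we can choose $a$ in this set and $0<\eta\le1$ so that no point
$(v,b)$ with $|ab|<\eta$ belongs to a member of $\cc$. Put
$\varphi(z)=(2k+1-d_F(u,z))_+$ for $z\in V$, and define
\[
f(z,b)=\big(\varphi(z)-|ab|\big)_+\quad(z\ne v),\qquad
f(v,b)=-\big(\eta-|ab|\big)_+ .
\]
Since $h(b)>2k+2-|ab|$, we have for all $z$ and $b$
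\begin{equation}\label{height}
|f(z,b)|\le\big(2k+1-|ab|\big)_+\le\big(h(b)-1\big)_+ .
\end{equation}
So $f$ vanishes at the apex, and we extend it by $0$ outside $Y$. It is
$1$-Lipschitz on each leg, and thus continuous on $X$.

We check that $|f(x)-f(y)|\le d(x,y)$ for the points $x,y$ of every summand.
This is clear if they lie on a common leg, and it follows from \eqref{height}
if one of them is outside $Y$. There remains the case $x=(z,b)$, $y=(z',b')$
with $z\ne z'$, neither point being the apex.
\begin{itemize}
\item If $d(x,y)<1$, then $h(b)+h(b')<1$ by \eqref{block}, and
$f(x)=f(y)=0$.
\item If $d(x,y)\ge1$, the summand is in $\cc$ and $zz'$ is an edge of $F$.
By the choice of $\eta$, and because $\varphi(v)=0$, the first formula for
$f$ is valid at both points, even if one of them is on the leg of $v$. Thus
\[
|f(x)-f(y)|\le|\varphi(z)-\varphi(z')|+|bb'|\le d_\Gamma(z,z')+|bb'| .
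\]
Also $|f(x)-f(y)|\le h(b)+h(b')$ by \eqref{height}.
\end{itemize}
By \eqref{weights} we obtain $\|[D,\pi(f)]\|\le1$. The points $(u,a)$ and
$(v,a)$ have distance $1$, but
\[
d_D\big((u,a),(v,a)\big)\ge f(u,a)-f(v,a)=2k+1+\eta .
\]
This contradiction proves the claim.

It follows that $\cc$ has at least $n_j^{\gamma_k-1/j}$ members. In the
original units their weights are at least $r_j$, and different blocks give
disjoint families. Hence
\[
N(1/r_j)\ge m_j\,n_j^{\gamma_k-1/j}\qquad\text{whenever }k_j=k .
\]
By \eqref{limits}, $\dim D\ge\alpha-\beta+\gamma_k\beta$, which is (b).
\end{proof}

\noindent
We turn to measures. A Borel measure $\mu$ on $X$ is \emph{$\alpha$-regular}
if, for some $c\ge1$,
\[
c^{-1}r^\alpha\le\mu(\bb(x,r))\le c\,r^\alpha\qquad(x\in X,\ 0<r\le\diam X).
\]
If such a measure exists, $X$ is called Ahlfors regular. It is then doubling,
it has dimension $\alpha$, and its $\alpha$-dimensional Hausdorff measure is
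$\alpha$-regular. For a positive compact operator $T$, let $\sigma_q(T)$ be
the sum of its $q$ largest eigenvalues. If $\sigma_q(T)/\log q$ converges,
the limit is $\tr_\omega(T)$ for every Dixmier trace $\tr_\omega$
\cite[IV.2.$\beta$]{Co2}.

\begin{Thm}\label{measure}
Let $\alpha>0$, let $\mu$ be an $\alpha$-regular measure on $X$, and let
$\delta>0$. There are a spectral triple $ST(\cj)$ and a constant $A'>0$ such
that $d\le d_\cj\le(1+\delta)d$, $N(\Lambda)\asymp\Lambda^\alpha$, and
\[
\tr_\omega\big(\pi(f)|D_\cj|^{-\alpha}\big)=A'\int_Xf\,d\mu
\]
for every continuous $f$ and every Dixmier trace.
\end{Thm}

\begin{proof}
Start with the set of pairs from Theorem \ref{upper}(a). Let $\cj_n$ consist
of its pairs of level $n$, and in each such pair $e$ mark a point $x_e$ of
level $n$. Let $\nu_n$ be the measure to which each $e\in\cj_n$ contributes
the mass $d(e)^\alpha$ at $x_e$. We shall add pairs so that $\nu_n$ tends to
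a multiple of $\mu$.

Put $m=\lfloor n/2\rfloor$. Partition $X$ into Borel sets $Q_z$, $z\in T_m$,
with $\bb(z,\rho_m/2)\subseteq Q_z\subseteq\bb(z,\rho_m)$. The balls
$\bb(x,\rho_n/2)$ with $x\in T_n\cap Q_z$ are disjoint subsets of
$\bb(z,2\rho_m)$, so there are at most $c^2(4\rho_m/\rho_n)^\alpha$ of them.
By \eqref{valence},
\[
\nu_n(Q_z)\le Mc^2(4C_0\rho_m)^\alpha\le A\mu(Q_z),\qquad
A:=Mc^3(8C_0)^\alpha .
\]
Choose $\kappa>0$ with $c^2\kappa^\alpha<1$. The set
$\{y\mid\kappa\rho_n<d(z,y)\le\rho_n\}$ has positive measure, and it is
uncountable because $\mu$ has no atoms. For $n=1,2,\dots$ and each
$z\in T_m$, add to $\cj_n$ pairs $\{z,y\}$ not used before, with $y$ in this
set and with $z$ marked, until
\[
A\mu(Q_z)\le\nu_n(Q_z)\le A\mu(Q_z)+\rho_n^\alpha .
\]
As $\rho_m\to0$ and $|T_m|\rho_n^\alpha\to0$, the measures $\nu_n$ now
converge weakly to $A\mu$.

Let $\cj$ be the union of the enlarged sets $\cj_n$. The estimate for the
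metric persists. The lengths in $\cj_n$ are $\asymp2^{-n}$ and
$\nu_n(X)\asymp1$, so $|\cj_n|\asymp2^{n\alpha}$. Therefore
$N(\Lambda)\asymp\Lambda^\alpha$.

By linearity we may assume that $f$ is strictly positive. The operator
$T=\pi(f)|D_\cj|^{-\alpha}$ is diagonal. Its eigenvalues on the summands from
$\cj_n$ are $\asymp2^{-n\alpha}$, and by uniform continuity their sum
\[
\tau_n=\sum_{\{x,y\}\in\cj_n}d(x,y)^\alpha\big(f(x)+f(y)\big)
\]
tends to $2A\int f\,d\mu$. Put $n(q)=\log q/(\alpha\log2)$. There is a
constant $n_0$ such that the $q$ largest eigenvalues of $T$ include all those
with $n\le n(q)-n_0$ and none with $n\ge n(q)+n_0$. So
$\sigma_q(T)=\sum_{n\le n(q)}\tau_n+O(1)$, and the theorem follows with
$A'=2A/(\alpha\log2)$.
\end{proof}

\begin{rem}
Take $\beta=\alpha$ in Theorem \ref{lower}. On the resulting space the least
dimension of an even sum with $d\le d_D\le(1+\delta)d$ is exactly
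$\gamma_{\lceil\delta/2\rceil}\alpha$, for every $\delta>0$. If $d_D$ is only
assumed to be Lipschitz equivalent to $d$, a rescaling of $D$ brings us to
this situation for some $\delta$, and so $\dim D>\alpha$. The Hausdorff
dimension and both Minkowski dimensions of this space equal $\alpha$. Hence
the two properties discussed in \cite{JKS} can be incompatible for even sums,
and $\psi$ in Theorem \ref{upper}(c) cannot be taken bounded.

The inequality $\dim D\ge\alpha$ is of a different nature. It holds for our
triples because they contain $\cp$, and it can fail for other sums, even on a
cube. The following example shows this. It also shows that the failure of
Weyl's formula for the unit interval in \cite{CI} can be avoided.
\end{rem}

\begin{exmp}
In each of the following cases there is a spectral triple $ST(\cj)$ with
$d_\cj=d$ and $\tr_\omega(\pi(f)|D_\cj|^{-p})=2\int f\,d\mu$ for all
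continuous $f$.
\begin{itemize}
\item[(a)] $X$ is geodesic, $p>1$ is arbitrary, and $\mu$ is any Borel
probability measure. Here $N(\Lambda)=2\Lambda^p+O(\Lambda)$.
\item[(b)] $X=[0,1]$, $p=1$, and $\mu$ is Lebesgue measure. Here
$N(\Lambda)=2\Lambda+O(\log\Lambda)$.
\end{itemize}
\end{exmp}

\noindent
{\bf Details of the example.}
In (a) there are no gaps, so the set $\cs=\bigcup_i\cs_i$ from the proof of
Theorem \ref{exact} already induces $d$. By \eqref{Si} it has $O(\Lambda)$
pairs of length at least $1/\Lambda$, so it contributes a trace class
operator to $|D_\cj|^{-p}$. By the strong law of large numbers there is a
sequence $(x_n)$ which is equidistributed for $\mu$. Since $X$ is connected,
for all large $n$ there is $y_n$ with $d(x_n,y_n)=n^{-1/p}$. Let $\cj$
consist of $\cs$ and these pairs $\{x_n,y_n\}$. The formula for $N(\Lambda)$
is immediate. For strictly positive $f$, summation by parts gives
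\begin{align*}
\sigma_q\big(\pi(f)|D_\cj|^{-p}\big)
&=\sum_{n\le q}\frac{f(x_n)+f(y_n)}{n}+O(1)\\
&=\Big(2\int f\,d\mu+o(1)\Big)\log q .
\end{align*}

\smallskip\noindent
For (b) put $h_n=1+\frac12+\dots+\frac1n$. Let $\cj$ consist of the pairs
$\{h_{n-1}-j,\,h_n-j\}$, $n\ge2$, for which
$\lfloor h_{n-1}\rfloor=\lfloor h_n\rfloor=j$. The $n$th pair has length
$1/n$, and only $O(\log\Lambda)$ of the indices $n\le\Lambda$ are omitted.
This gives $N(\Lambda)$. For fixed $j$ the pairs form a monotone chain in
$[0,1]$, whose mesh and whose distances to $0$ and $1$ tend to zero as
$j\to\infty$. So $\cj$-short functions are $1$-Lipschitz. For strictly
positive $f$, the $j$th chain contributes to $\pi(f)|D_\cj|^{-1}$ a number
$\asymp e^j$ of eigenvalues, each $\asymp e^{-j}$. Their sum is a Riemann sum
which tends to $2\int_0^1f$. The Dixmier trace is now computed as in the
proof of Theorem \ref{measure}.

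\begin{thebibliography}{ADDJS}

\bibitem[AG]{AG} R. J. Aliaga and A. J. Guirao, \emph{On the preserved
extremal structure of Lipschitz-free spaces}, Studia Math. 245 (2019), 1--14.

\bibitem[ADDJS]{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and
J. Soares, \emph{On sparse spanners of weighted graphs}, Discrete Comput.
Geom. 9 (1993), 81--100.

\bibitem[Aw]{Aw} B. Awerbuch, \emph{Complexity of network synchronization},
J. ACM 32 (1985), 804--823.

\bibitem[Bu]{Bu} S. Buyalo, \emph{Spectral geometries on a compact metric
space}, arXiv:1710.11333.

\bibitem[CI]{CI} E. Christensen and C. Ivan, \emph{Sums of two-dimensional
spectral triples}, Math. Scand. 100 (2007), 35--60; arXiv:math/0601024.

\bibitem[CIL]{CIL} E. Christensen, C. Ivan and M. L. Lapidus, \emph{Dirac
operators and spectral triples for some fractal sets built on curves}, Adv.
Math. 217 (2008), 42--78.

\bibitem[Co1]{Co1} A. Connes, \emph{Compact metric spaces, Fredholm modules,
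and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989), 207--220.

\bibitem[Co2]{Co2} A. Connes, \emph{Noncommutative Geometry}, Academic Press,
1994.

\bibitem[FS]{FS} Z. F\"uredi and M. Simonovits, \emph{The history of
degenerate (bipartite) extremal graph problems}, in Erd\H os Centennial,
Bolyai Soc. Math. Stud. 25 (2013), 169--264.

\bibitem[GGN]{GGN} J. Gao, L. J. Guibas and A. Nguyen, \emph{Deformable
spanners and applications}, Comput. Geom. 35 (2006), 2--19.

\bibitem[GI1]{GI1} D. Guido and T. Isola, \emph{Dimensions and singular
traces for spectral triples, with applications to fractals},
arXiv:math/0202108.

\bibitem[GI2]{GI2} D. Guido and T. Isola, \emph{Spectral triples for nested
fractals}, arXiv:1601.08208.

\bibitem[HM]{HM} S. Har-Peled and M. Mendel, \emph{Fast construction of nets
in low-dimensional metrics and their applications}, SIAM J. Comput. 35
(2006), 1148--1184.

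\bibitem[JKS]{JKS} A. Julien, J. Kellendonk and J. Savinien, \emph{On the
noncommutative geometry of tilings}, arXiv:1412.5442.

\bibitem[KR]{KR} A. Kadria and L. Roditty, \emph{A tight space lower bound
for pivot-based distance oracles}, arXiv:2610.29624.

\bibitem[KS]{KS} J. Kellendonk and J. Savinien, \emph{Spectral triples and
aperiodic order}, arXiv:1010.0156.

\bibitem[KLS]{KLS} G. Kozma, Z. Lotker and G. Stupp, \emph{The minimal
spanning tree and the upper box dimension}, arXiv:math/0311481.

\bibitem[LS]{LS} M. L. Lapidus and J. J. Sarhad, \emph{Dirac operators and
geodesic metric on the harmonic Sierpinski gasket and other fractal sets},
arXiv:1212.0878.

\bibitem[LUW]{LUW} F. Lazebnik, V. A. Ustimenko and A. J. Woldar, \emph{A new
series of dense graphs of high girth}, Bull. Amer. Math. Soc. 32 (1995),
73--79.

\bibitem[Ma]{Ma} J. Matou\v sek, \emph{On the distortion required for
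embedding finite metric spaces into normed spaces}, Israel J. Math. 93
(1996), 333--344.

\bibitem[Pa]{Pa} I. Palmer, \emph{Riemannian geometry of compact metric
spaces}, Ph.D. thesis, Georgia Institute of Technology, 2010.

\bibitem[PB]{PB} J. Pearson and J. Bellissard, \emph{Noncommutative
Riemannian geometry and diffusion on ultrametric Cantor sets}, J. Noncommut.
Geom. 3 (2009), 447--480.

\bibitem[TZ]{TZ} M. Thorup and U. Zwick, \emph{Approximate distance oracles},
J. ACM 52 (2005), 1--24.

\end{thebibliography}

\end{document}
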